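\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ev}{^{\bar0}}
\newcommand{\od}{^{\bar1}}
\newcommand{\bAut}{\operatorname{\mathbf{Aut}}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
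\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}
\title[Group gradings on Lie superalgebras]{Group Gradings on Classical and Cartan Type Lie Superalgebras in Characteristic Not Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to isomorphism, the gradings by abelian groups on all Lie superalgebras of Kac's list, classical and of Cartan type, over an algebraically closed field of characteristic different from $2$ (and from $3$ for $G(3)$ and $F(4)$). The classification of Hornhardt and Kochetov for the classical series is shown to hold in every odd characteristic, with exactly one new exception: $\osp(4|2)$ in characteristic $3$. In characteristic zero, our results complete the classification of gradings on finite-dimensional simple Lie superalgebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

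Group gradings on the simple Lie algebras of series $A$, $B$, $C$, $D$ are known over any algebraically closed field of characteristic different from $2$ (see \cite{BK10,EK}). For Lie superalgebras, the natural objects to consider are those of Kac's list \cite{Kac}. It consists of the classical series $A$, $B$, $C$, $D$, $P$, $Q$, the exceptional superalgebras $D(2,1;\alpha)$, $G(3)$, $F(4)$, and the Cartan type series $W$, $S$, $\tilde S$, $H$.

In characteristic $0$, the automorphism groups of these superalgebras were found in \cite{Ser} and studied further in \cite{GP04,GP06}. Gradings were classified for the series $P$ and part of the series $A$ in \cite{HSK}, and then for all classical series, apart from $A(1,1)$, by C.~Hornhardt and M.~Kochetov \cite{HK}. Starting from the fine gradings found in \cite{DEM}, S.~Argenti, M.~Kochetov and F.~Yasumura \cite{AKY} settled the exceptional superalgebras and $A(1,1)$. All these results on Lie superalgebras assume characteristic $0$. In characteristic $p>2$, the only classification we know is that of \cite{BHSK}, for $Q(n)$ with $p\nmid n+1$. We know of none for the Cartan type series in any characteristic, although in characteristic $0$ one could be derived from \cite{Ser,GP04}.

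Our goal is to treat the whole list in all characteristics other than $2$. Recall that each Lie superalgebra $L$ of a classical series is built from the skew elements of an associative superalgebra with superinvolution $(R,\varphi)$, and that \cite{HK} classifies the gradings on $(R,\varphi)$ in any characteristic different from $2$.

\begin{thm}\label{thm:main}
Let $\FF$ be an algebraically closed field of characteristic $p\ne2$, possibly $p=0$, and let $G$ be an abelian group.
\begin{enumerate}
\item For $L$ in the series $A$, $B$, $C$, $D$, $P$, $Q$, the homomorphism of group schemes $\bAut(R,\varphi)\to\bAut(L)$ fails to be an isomorphism precisely when $L=\psl(2|2)$, or $p=3$ and $L=\osp(4|2)$. In all other cases, the classification of $G$-gradings in \cite{HK} holds over $\FF$.
\item The $G$-gradings on $\psl(2|2)$ and $D(2,1;\alpha)$, including $\osp(4|2)$, and on $G(3)$ and $F(4)$ if $p\ne3$, are classified by Corollary~\ref{cor:G3} and Theorems~\ref{thm:inner} and~\ref{thm:outer}.
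\item Every $G$-grading on $W(n)$, $S(n)$, $\tilde S(n)$ or $H(n)$, in the range of Section~\ref{sec:cartan}, is isomorphic to one induced by a grading on the space of generators of the Grassmann algebra. A complete set of invariants is given in Theorem~\ref{thm:cartan}.
\end{enumerate}
\end{thm}

No divisibility condition is imposed on the size of the matrices, and $G$ may have $p$-torsion. We leave out $G(3)$ and $F(4)$ for $p=3$, where they cease to be simple. We do not treat characteristic $2$, nor the simple modular Lie superalgebras that have no counterpart in Kac's list.

Gradings by groups with $p$-torsion are not detected by automorphisms, so we work with automorphism group schemes, as in \cite{EK,BK11,KY} for Lie algebras. For the classical series we analyze them through a maximal torus, following the pattern of \cite{Ser,GP06} in characteristic $0$. (Modular derivations of many of these superalgebras were computed by machine in \cite{BGLL}; we do not use those results.) The idea of viewing $A(1,1)$ as a degenerate $D(2,1;\alpha)$ is taken from \cite{AKY}, but we parametrize the gradings by spinors instead of fine gradings. For Cartan type, we follow the strategy of \cite{BK11} and pass to the underlying algebra of functions, which we recover by Blattner's coinduction \cite{Bl}.

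Section~\ref{sec:prelim} fixes notation and gives a criterion for recognizing an automorphism group scheme. Sections~\ref{sec:series}, \ref{sec:exc} and~\ref{sec:cartan} prove the three parts of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gradings and group schemes}

Throughout, $\FF$ is algebraically closed of characteristic $p\neq2$ and $G$ is an abelian group. For simple Lie superalgebras, commutativity of $G$ is no restriction (see \cite[\S2.1]{HK}). Gradings and automorphisms of a superalgebra are required to respect its even and odd parts. Thus the Lie algebra of the automorphism group scheme $\bAut(L)$ consists of the even derivations. We use standard facts on affine group schemes from \cite{Mil}.

Let $G^D$ be the diagonalizable group scheme with character group $G$. The $G$-gradings on a finite-dimensional algebra $L$, possibly with additional operations, correspond to the homomorphisms $G^D\to\bAut(L)$. Two gradings are isomorphic if and only if the homomorphisms are conjugate under $\bAut(L)(\FF)$, and a subspace is graded if and only if it is $G^D$-stable \cite[\S1.4]{EK}.

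A finite-dimensional graded space $V$ is determined by the multiset $\kappa(g)=\dim V_g$, and we write $|\kappa|=\dim V$. A bilinear form $b$ on $V$ has \emph{degree} $g_0$ if $b(V_g,V_h)=0$ unless $g_0gh=e$. Choosing orthonormal bases in the self-paired components and dual bases in the others, we obtain the following.

\begin{lemma}\label{lem:quad}
A graded space with multiset $\kappa$ carries a nondegenerate symmetric bilinear form of degree $g_0$ if and only if $\kappa(g)=\kappa(g_0^{-1}g^{-1})$ for all $g$. The pair $(\kappa,g_0)$ determines it up to graded isometry. \qed
\end{lemma}

\subsection{Recognizing the automorphism group scheme}

\begin{lemma}\label{lem:crit}
Let $L$ be a finite-dimensional Lie superalgebra, $\mathbf H$ a smooth closed subgroup of $\mathbf A=\bAut(L)$, and $\mathbf T\subseteq\mathbf H$ a torus. Then $\mathbf H=\mathbf A$ provided that:
\begin{enumerate}
\item[(a)] the centralizer of $\mathbf T$ in $\mathbf A$ lies in $\mathbf H$ and has identity component $\mathbf T$;
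\item[(b)] every even derivation of nonzero $\mathbf T$-weight lies in $\Lie\mathbf H$;
\item[(c)] every element of $\mathbf A(\FF)$ normalizing $\mathbf T$ lies in $\mathbf H(\FF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The even derivations of weight zero form the Lie algebra of the centralizer, so $\Lie\mathbf A=\Lie\mathbf H$ by (a) and (b). Hence
\[
\dim\mathbf A\le\dim\Lie\mathbf A=\dim\mathbf H\le\dim\mathbf A,
\]
so $\mathbf A$ is smooth and $\mathbf A^\circ=\mathbf H^\circ$. By (a), the torus $\mathbf T$ is maximal. Maximal tori are conjugate, so every component of $\mathbf A$ contains a point normalizing $\mathbf T$. Now (c) applies.
\end{proof}

\section{Gradings on the Classical Series}\label{sec:series}

\subsection{Matrix models}

We use the notation of \cite{HK}. Thus $M(m,n)$ is the matrix superalgebra, and $Q(n)=M_n(\FF)\oplus uM_n(\FF)$ with $u$ odd and central, $u^2=1$. The superalgebra $M^*(m,n,i)$ is $M(m,n)$ with the superadjunction of a nondegenerate supersymmetric form of parity $i$. A product $S\times S^{\mathrm{sop}}$ carries the exchange superinvolution.

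For such $(R,\varphi)$, let $K$ be the derived superalgebra of $\{x\in R\mid\varphi(x)=-x\}$ and put $L=K/Z(K)$. There are four families.
\begin{enumerate}
\item[(A)] $R=M(m,n)\times M(m,n)^{\mathrm{sop}}$, with $m\ge n\ge1$ and $m+n\ge3$. Here $L$ is $\Sl(m|n)$ modulo the scalar matrices it contains.
\item[(O)] $R=M^*(m,2n,\bar0)$, with $m,n\ge1$. Here $L=\osp(m|2n)$.
\item[(P)] $R=M^*(n,n,\bar1)$, with $n\ge3$. Here $L\ev=\Sl_n$ and $L\od=L^+\oplus L^-$, where $L^+\cong S^2\FF^n$ and $L^-\cong\Lambda^2(\FF^n)^*$ are the symmetric and the skew-symmetric matrices.
\item[(Q)] $R=Q(n)\times Q(n)^{\mathrm{sop}}$, with $n\ge3$. Here $L=\mathfrak{pgl}_n\oplus u\,\Sl_n$.
\end{enumerate}
Let $\mathbf H=\bAut(R,\varphi)$ and let $\theta\colon\mathbf H\to\bAut(L)$ be the natural homomorphism.

Let $\mathbf T\subseteq\theta(\mathbf H)$ be the torus induced by the diagonal matrices of $\GL_{m+n}$ in case (A), of $\SO_m\times\mathrm{Sp}_{2n}$ (in a Witt basis) in case (O), and of $\GL_n$ in cases (P) and (Q). Denote by $\Phi_0$ and $\Phi_1$ the sets of nonzero weights of $\mathbf T$ in $L\ev$ and $L\od$, and put $\Phi=\Phi_0\cup\Phi_1$. The character group of $\mathbf T$ is $\ZZ\Phi$. These roots are integer vectors and do not depend on $p$:
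\begin{enumerate}
\item[(A)] $e_i-e_j$ ($i\neq j$), even if and only if $i$ and $j$ lie in the same block;
\item[(O)] even roots $\pm\varepsilon_j\pm\varepsilon_k$ ($j\ne k$), $\pm\delta_i\pm\delta_l$ ($i\ne l$), $\pm2\delta_i$ and odd roots $\pm\delta_i\pm\varepsilon_j$, where $j,k\le r=\lfloor m/2\rfloor$ and $i,l\le n$; for odd $m$, also the even roots $\pm\varepsilon_j$ and the odd roots $\pm\delta_i$;
\item[(P)] $e_i-e_j$ ($i\ne j$) in $L\ev$, $e_i+e_j$ ($i\le j$) in $L^+$, and $-e_i-e_j$ ($i<j$) in $L^-$;
\item[(Q)] $e_i-e_j$ ($i\ne j$), both even and odd.
\end{enumerate}
The zero weight space $\hh$ of $L\ev$ consists of the diagonal matrices. The following facts are read off from the matrices and need only $p\neq 2$.
\begin{enumerate}
\item[(F1)] The root spaces of $L\ev$ and of $L\od$ are one-dimensional, and no nonzero element of $\hh$ is annihilated by all roots.
\item[(F2)] In cases (A) and (O), $[L_\alpha,L_{-\alpha}]\ne0$ for $\alpha\in\Phi$, and $[L_\alpha,L_\beta]=L_{\alpha+\beta}$ whenever $\alpha,\beta,\alpha+\beta\in\Phi$.
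\item[(F3)] In case (P), $L^+$ and $L^-$ are irreducible $L\ev$-modules of different dimensions, and no nonzero element of $L\ev\oplus L^+$ commutes with $L^-$. Hence an automorphism or derivation preserving the three summands is determined by its restriction to $L^-$.
\end{enumerate}

\subsection{Automorphism group schemes}

\begin{lemma}\label{lem:embed}
The group scheme $\mathbf H$ is smooth and $\theta$ is a closed embedding.
\end{lemma}

\begin{proof}
As an algebra, $R$ is a product of matrix algebras, so its automorphism group scheme is smooth. We obtain $\mathbf H$ from it by taking fixed points twice: under conjugation by the parity automorphism, and then by $\varphi$. Fixed points of an involution on a smooth scheme are smooth, since $p\ne2$.

The center of $K$ is even, so $\ker\theta$ fixes $K\od$ pointwise. It therefore suffices to see that $K\od$ generates $R$. In cases (O) and (P), this follows by multiplying matrix units. In cases (A) and (Q), the subalgebra generated by $K\od$ projects onto both simple factors of $S\times S^{\mathrm{sop}}$. If it were proper, it would be the graph of a super-anti-automorphism $\tau$ of $S$ with $\tau(x)=-x$ for all odd $x$ in the derived superalgebra of $S$. But there are such elements $x,y$ with $xy\ne0=yx$, namely $E_{1,m+1},E_{m+1,2}$ in case (A) and $uE_{12},uE_{23}$ in case (Q). Then $\tau(xy)=-yx=0$, a contradiction.
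\end{proof}

We identify $\mathbf H$ with its image and verify the conditions of Lemma~\ref{lem:crit}.

\begin{lemma}\label{lem:a}
The centralizer of $\mathbf T$ in $\bAut(L)$ is generated by $\mathbf T$ and the parity automorphism.
\end{lemma}

\begin{proof}
Let $\psi$ be a point of the centralizer over a commutative $\FF$-algebra $C$. It preserves $\hh\otimes C$ and multiplies each root vector by a unit. Applying $\psi$ to $[x,y]=\alpha(x)y$, for $x\in\hh$ and $y\in L_\alpha$, gives $\alpha(\psi x)=\alpha(x)$. By (F1), $\psi$ fixes $\hh$ pointwise.

Choose a basis $\Delta\subseteq\Phi$ of $\ZZ\Phi$ as follows. In cases (A) and (Q), take the roots $e_i-e_{i+1}$. In case (P), add $-e_1-e_2$ to these. In case (O), take a base of $\Phi\setminus\{\pm2\delta_i\}$, which is a root system of type $B_{r+n}$ or $D_{r+n}$. After multiplying $\psi$ by an element of $\mathbf T(C)=\Hom(\ZZ\Phi,C^\times)$, we may assume that it fixes the root vector of each $\alpha\in\Delta$ (the even one in case (Q)). If $-\alpha$ is a root, then $\psi$ fixes its root vector too, because the bracket of the two is a nonzero element of $\hh$.

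In cases (A) and (O), (F2) now gives $\psi=1$; note that $2\delta_i$ is a sum of two odd roots. In the other cases, $\psi$ fixes $L\ev$ pointwise. In case (P), it also fixes a nonzero vector of $L^-$, so $\psi=1$ by (F3).

In case (Q), write $\psi(uE_{ij})=c_{ij}\,uE_{ij}$. For distinct $i,j,k$ we have $[E_{ki},uE_{ij}]=uE_{kj}$ and $[uE_{ij},E_{jk}]=uE_{ik}$, so all $c_{ij}$ equal a single unit $c$. The $uE_{ij}$ generate the $L\ev$-module $L\od$, so $\psi$ acts on it by $c$. Finally, $[uE_{12},uE_{23}]=E_{13}$ gives $c^2=1$.
\end{proof}

\begin{lemma}\label{lem:b}
If $L\ne\psl(2|2)$, then every even derivation $d$ of nonzero weight $\lambda$ is inner, and hence lies in $\Lie\mathbf H$.
\end{lemma}

\begin{proof}
For $x\in\hh$ we have $\lambda(x)d=[\ad x,d]=-\ad d(x)$. So $d$ is inner unless $\lambda$ vanishes on $\hh$. Assume that it does vanish and that $d\ne0$. Then $\lambda$ is a difference of two weights of $L$ of the same parity, so its coordinates satisfy $\sum|\lambda_i|\le4$. We derive a contradiction in each case.

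(A) Here $|\lambda_i|\le2$ and $\sum\lambda_i=0$. Since $\lambda$ kills the diagonal matrices of supertrace zero, there is $c\in\FF$ such that, in $\FF$, $\lambda_i=c$ on the first block and $\lambda_i=-c$ on the second. If $c=0$, then $\lambda=0$. If $c\ne0$, then all $\lambda_i$ are nonzero, so $m+n\le4$, and $m-n=0$ in $\FF$. This forces $m=n=2$.

(Q) Here $|\lambda_i|\le2$ and all $\lambda_i$ vanish in $\FF$, so $\lambda=0$.

(O) All coordinates of $\lambda$ vanish in $\FF$, so $p=3$ and $\lambda$ is $\pm3\varepsilon_j$ or $\pm3\delta_i$. The former is not a difference of weights. The latter is one only for weights $\pm2\delta_i$ and $\mp\delta_i$, which have different parities.

(P) Here $\sum\lambda_i\in\{0,\pm4\}$. If the sum is $\pm4$, then $d$ kills $L\ev\oplus L^\pm$ and restricts to a homomorphism of $L\ev$-modules $L^\mp\to L^\pm$. This is zero by (F3). If the sum is $0$, then $d$ preserves the three summands, so it is nonzero on $L^-$ by (F3). Therefore $\lambda$ is a difference of weights of $L^-$, and $\lambda_i\in\{0,\pm1\}$. The $\lambda_i$ are equal in $\FF$, hence in $\ZZ$, and so $\lambda=0$.
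\end{proof}

\begin{lemma}\label{lem:c}
If $L\ne\osp(4|2)$, then every automorphism of $L$ normalizing $\mathbf T$ lies in $\mathbf H(\FF)$.
\end{lemma}

\begin{proof}
Such an automorphism induces an automorphism $w$ of $\ZZ\Phi$ preserving $\Phi_0$ and $\Phi_1$. By Lemma~\ref{lem:a}, it suffices to show that $w$ is also induced by an element of $\mathbf H(\FF)$.

(A), (Q) The root system $\Phi$ has type $A$, so $\pm w$ is a permutation of coordinates. In case (A), this permutation preserves the two blocks or, if $m=n$, interchanges them. Such permutations are induced by permutation matrices. The map $-1$ is induced by the automorphism of $S\times S^{\mathrm{sop}}$ that exchanges the factors by means of a super-anti-automorphism of $S$. We take the supertranspose in case (A), and $a+ub\mapsto a^\top+\sqrt{-1}\,ub^\top$ in case (Q).

(P) The map $w$ acts on $\ZZ\Phi/\ZZ\Phi_0\cong\ZZ$ by a sign, which is $+1$ because $\dim L^+\ne\dim L^-$. So $w$ permutes the weights of $L^+$, and hence the vertices $2e_i$ of their convex hull. It is thus induced by a permutation matrix.

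(O) First, $w$ preserves the set $\{\pm2\delta_i\}$. For odd $m$, these are the roots that are doubles of odd roots. For even $m$, they are the long roots of the component $C_n$ of $\Phi_0=D_r\sqcup C_n$. This component is not isomorphic to a component of $D_r$, since $(r,n)\ne(2,1)$.

All signed permutations of the $\delta_i$ and of the $\varepsilon_j$ are induced by $\mathrm O_m\times\mathrm{Sp}_{2n}$. So we may assume that $w$ fixes every $\delta_i$. Then both $\delta_1+w\varepsilon_j$ and $-\delta_1+w\varepsilon_j$ are odd roots, which forces $w\varepsilon_j=\pm\varepsilon_k$ for some $k$.
\end{proof}

\subsection{Transfer of gradings}

\begin{thm}\label{thm:transfer}
The homomorphism $\theta$ is an isomorphism unless $L=\psl(2|2)$, or $p=3$ and $L=\osp(4|2)$. In these two cases it is not an isomorphism.
\end{thm}

\begin{proof}
If $L$ is neither $\psl(2|2)$ nor $\osp(4|2)$, combine Lemmas~\ref{lem:crit} and \ref{lem:embed}--\ref{lem:c}. These two superalgebras are treated in Corollary~\ref{cor:two} below.
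\end{proof}

\begin{cor}\label{cor:transfer}
Outside the two exceptions, passing from $(R,\varphi)$ to $L$ gives a bijection between their $G$-gradings, and between the isomorphism classes of these gradings. Consequently, the classification theorems of \cite[\S\S6.2--6.6]{HK} hold over $\FF$, with $\Sl(m|n)$ replaced by its quotient modulo the center when $p$ divides $m-n$.
\end{cor}

\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:transfer}. The theorems in question are obtained in \cite{HK} by applying this bijection to the classification of $G$-gradings on $(R,\varphi)$ in \cite[\S5]{HK}, which assumes only $p\ne2$.
\end{proof}

\begin{remark}
Whether $\theta$ is an isomorphism can be checked after a field extension. So the first assertion of Corollary~\ref{cor:transfer} holds for all forms of these $(R,\varphi)$, over any field of characteristic different from $2$.
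\end{remark}

\section{Gradings on the Exceptional Superalgebras and $A(1,1)$}\label{sec:exc}

\subsection{Automorphism group schemes}

Let $V=\FF^2$ with a symplectic form $\langle\,,\rangle$, and put $\gamma_{u,v}=\langle u,\cdot\rangle v+\langle v,\cdot\rangle u\in\Sl(V)$. Take a nonzero $\sigma\in\FF^3$ with $\sigma_1+\sigma_2+\sigma_3=0$. Following \cite{Sch}, consider the Lie superalgebra with even part $\Sl(V)^3$, odd part $Y=V^{\otimes3}$, and
\[
[u_1\otimes u_2\otimes u_3,\,v_1\otimes v_2\otimes v_3]=\sum_{i=1}^3\sigma_i\Big(\prod_{j\ne i}\langle u_j,v_j\rangle\Big)\gamma_{u_i,v_i},
\]
where the $i$-th term lies in the $i$-th copy of $\Sl(V)$. Let $L$ be its derived superalgebra. If all $\sigma_i\ne0$, then $L=D(2,1;\alpha)$, and $\sigma=(1,1,-2)$ gives $\osp(4|2)$. For $\sigma=(1,-1,0)$, the third copy of $\Sl(V)$ drops out and $L=\psl(2|2)$.

Let $\Sigma\subseteq S_3$ be the stabilizer of the line $\FF\sigma$. Up to scaling and reordering $\sigma$, it is nontrivial only in these cases:
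\begin{itemize}
\item $|\Sigma|=2$ for $\sigma=(1,-1,0)$, and for $\sigma=(1,1,-2)$ if $p\ne3$;
\item $|\Sigma|=3$ for $\sigma=(1,\zeta,\zeta^2)$, where $p\ne3$ and $\zeta$ is a primitive cube root of unity;
\item $\Sigma=S_3$ for $\sigma=(1,1,-2)=(1,1,1)$ if $p=3$.
\end{itemize}

For $p\ne3$ we also consider $L=F(4)$ and $L=G(3)$, and set $\Sigma=1$. For $F(4)$, the even part is $\Sl(V)\oplus\so_7$ and the odd part $Y$ is the tensor product of $V$ and the spin module. For $G(3)$, the even part is $\Sl(V)\oplus\Der\mathcal C$ and $Y=V\otimes\mathcal C_0$, where $\mathcal C$ is the Cayley algebra and $\mathcal C_0$ its traceless part. We take the standard brackets (see, e.g., \cite{DEM}). They are defined over $\ZZ[1/6]$ and are invariant under $\SL(V)\times\Spin_7$ and $\SL(V)\times\bAut(\mathcal C)$, respectively.

Let $\mathbf J$ be the image in $\GL(Y)$ of $\SL(V)^3$, $\SL(V)\times\Spin_7$ or $\SL(V)\times\bAut(\mathcal C)$, according to the case. It contains $-1$.

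\begin{prop}\label{prop:autexc}
Restriction to $Y$ identifies $\bAut(L)$ with the subgroup of $\GL(Y)$ generated by $\mathbf J$ and the operators $c\pi$, where $\pi\in\Sigma$ permutes the tensor factors and $\pi\sigma=c^2\sigma$. In particular, $\bAut(L)$ is smooth, with identity component $\mathbf J$ and component group $\Sigma$.
\end{prop}

\begin{proof}
Since $L\ev$ acts faithfully on $Y$, an automorphism is determined by its restriction to $Y$. The simple ideals of $L\ev$ are central simple. By acting on the centroid, $\bAut(L\ev)$ permutes them through a constant group scheme. The automorphism group schemes of $\Sl_2$, $\so_7$ and $\Der\mathcal C$ are $\PGL_2$, $\SO_7$ and $\bAut(\mathcal C)$, the last for $p\ne3$ \cite[Chapters 3 and 4]{EK}.

Hence, locally in the flat topology, any point of $\bAut(L)$ has the form $x\pi z$. Here $x\in\mathbf J$, $\pi$ is a permutation of tensor factors (trivial for $F(4)$ and $G(3)$), and $z$ commutes with $L\ev$. By Schur's lemma, $z$ is a scalar, except for $\psl(2|2)$. In that case $z$ acts on the third tensor factor, so it is locally a scalar multiple of a point of $\mathbf J$.

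Finally, $c\pi$ preserves the bracket of odd elements if and only if $\pi\sigma=c^2\sigma$. For $F(4)$ and $G(3)$ the condition is $c^2=1$.
\end{proof}

\begin{cor}\label{cor:two}
The map $\theta$ is not an isomorphism for $\psl(2|2)$. For $\osp(4|2)$, it is an isomorphism if and only if $p\ne3$.
\end{cor}

\begin{proof}
In the first case, $\dim\mathbf H=7$ and $\dim\mathbf J=9$. In the second, the image of $\mathbf H=(\mathrm O_4\times\mathrm{Sp}_2)/\mu_2$ is generated by $\mathbf J$ and the transposition $(12)$.
\end{proof}

For $G(3)$ we have $\mathbf J=\SL(V)\times\bAut(\mathcal C)$. Since gradings on $\mathcal C$ are known \cite[\S4.2]{EK}, the following settles this case.

\begin{cor}\label{cor:G3}
For $p\ne3$, the isomorphism classes of $G$-gradings on $G(3)$ correspond bijectively to the pairs consisting of a set $\{g,g^{-1}\}\subseteq G$, the degrees in $V$, and an isomorphism class of $G$-gradings on $\mathcal C$. \qed
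\end{cor}

\subsection{Inner gradings}

From now on in this section, $L\ne G(3)$. A grading is \emph{inner} if $G^D$ maps into $\mathbf J$, and \emph{outer} otherwise.

Write $Y=Y_1\otimes\dots\otimes Y_s$, where $s=2$ for $F(4)$ and $s=3$ otherwise. Each $Y_i$ is the spin module of a quadratic space $U_i\subseteq\End(Y_i)$ of dimension $3$ or $7$, with quadratic form $u\mapsto u^2$. For $Y_i=V$, we have $U_i=\Sl(V)$. The space $U_i$ generates $\End(Y_i)$, and the product of an orthonormal basis of $U_i$ is a nonzero scalar. Up to a scalar, $Y$ has a unique nonzero bilinear form $B$ for which all elements of all $U_i$ are skew-adjoint, and $B$ is nondegenerate.

The group $\mathbf J$ consists of the points of $\GL(Y)$ that preserve $B$ and normalize every $U_i$. Indeed, such a point acts on $U_i$ by an isometry fixing the product of an orthonormal basis, hence by an element of $\SO(U_i)$. So it is locally a scalar multiple $cx$ of a point $x$ of $\mathbf J$, and $c^2=1$. Thus inner gradings are the gradings on $Y$ for which each $U_i$ is a graded subspace of $\End(Y)$ and $B$ has degree $e$.

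Fix a subset $G^+\subseteq G$ containing exactly one of $g$ and $g^{-1}$ whenever $g^2\ne e$, and no other elements. For multisets $\kappa_1,\dots,\kappa_s$ in $G$ with sum $\kappa$, put
\[
E=\langle g\mid\kappa(g)>0,\ g^2=e\rangle,\qquad a=\prod_{g\in G^+}g^{\kappa(g)},\qquad N(\chi)=\sum_{g\in E,\ \chi(g)=-1}\kappa(g),
\]
where $\chi\in\widehat E=\Hom(E,\{\pm1\})$.

\begin{defi}\label{def:adm}
A tuple $(\kappa_1,\dots,\kappa_s,hE)$ with $hE\in G/E$ is \emph{admissible} if:
\begin{enumerate}
\item[(i)] $|\kappa_i|=\dim U_i$, $\kappa_i(g)=\kappa_i(g^{-1})$ for all $g$, and $\prod_gg^{\kappa_i(g)}=e$;
\item[(ii)] $h^2a^{-1}\in E$, and $\chi(h^2a^{-1})=(-1)^{N(\chi)/2}$ for all $\chi\in\widehat E$.
\end{enumerate}
By (i), each $\kappa_i$ contributes an even number to $N(\chi)$.
\end{defi}

Given an inner grading, let $\kappa_i$ be the multiset of $U_i$, and let $Y'\subseteq Y$ be the joint kernel of all $(U_i)_g$ with $g\in G^+$. We will see that the support of $Y'$ is a coset $hE$.

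\begin{thm}\label{thm:inner}
This construction gives a bijection between the isomorphism classes of inner $G$-gradings on $L$ and the orbits of admissible tuples under $\Sigma$, which acts by permuting the $\kappa_i$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:quad}, condition (i) describes the conjugacy classes of homomorphisms $G^D\to\SO(U_i)$; an isometry can be taken of determinant $1$ since $\dim U_i$ is odd. Fix such gradings on the $U_i$. Call a grading on $Y$ \emph{compatible} if it induces them.

\emph{Step 1: notation.} Write $U_i=P_i\oplus P_i^-\oplus U_i'$, where the summands collect the degrees in $G^+$, in $(G^+)^{-1}$ and in $E$, respectively. By the theory of Clifford modules,
\[
Y=\Lambda(P_1^-)\otimes\dots\otimes\Lambda(P_s^-)\otimes Y',
\]
and $Y'$ is irreducible under the $U_i'$. Choose homogeneous orthonormal bases of the $U_i'$. For $\chi\in\widehat E$, let $x_\chi\in\mathbf J(\FF)$ be the product of those basis vectors $u$ for which $\chi(\deg u)=-1$.

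The operator $x_\chi$ commutes with $P_i$ and $P_i^-$, and conjugates each basis vector $u$ to $\chi(\deg u)u$. Moreover, $x_\chi^2=q(\chi):=(-1)^{N(\chi)/2}$ and $x_\chi x_{\chi'}=\pm x_{\chi\chi'}$. Squaring the last equation shows that the $x_\chi$ commute if and only if $q$ is a character of $\widehat E$.

\emph{Step 2: compatible gradings.} Suppose that $Y$ has a compatible grading. The space $Y'$ is generated by any nonzero homogeneous vector under the invertible operators $u$, so its support is a coset $hE$. By Schur's lemma, there are scalars $c_\chi$ such that
\begin{equation}\label{eq:eigen}
x_\chi\text{ acts on }Y'_{ht}\text{ as }c_\chi\chi(t),\qquad t\in E.
\end{equation}
Conversely, suppose that the $x_\chi$ commute, and take any $h\in G$. Choose a joint eigenvector in $Y'$, with eigenvalues $c_\chi$. It generates $Y'$, so \eqref{eq:eigen} defines a grading on $Y'$. This extends to a compatible grading on $Y$ by the decomposition in Step~1.

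\emph{Step 3: the degree of $B$.} By its uniqueness, $B$ is homogeneous for any compatible grading. Let $y$ be the product of homogeneous bases of all the $P_i^-$, so $\deg y=a^{-1}$. The orthogonal complement of $Y'$ is $\sum_iP_iY$, and $Y=yY'\oplus\sum_iP_iY$. Hence the form $(v,w)\mapsto B(v,yw)$ on $Y'$ is nondegenerate, and it is invariant under all $x_\chi$.

This form pairs $Y'_h$ with $Y'_{ht}$ for some $t\in E$. By \eqref{eq:eigen}, $c_\chi^2\chi(t)=1$, that is, $\chi(t)=q(\chi)$ for all $\chi$. The form $B$ has degree $e$ if and only if $h\cdot ht\cdot a^{-1}=e$. Together with Steps 1 and 2, this shows that the tuples arising from inner gradings are exactly the admissible ones.

\emph{Step 4: isomorphisms.} The tuple is unchanged under conjugation by $\mathbf J(\FF)$, and the operators $c\pi$ permute the $\kappa_i$. Suppose that two inner gradings have the same tuple. After conjugation by $\mathbf J(\FF)$, they agree on all $U_i$, hence on $\End(Y)$. So on $Y$ they differ by a shift of degrees, and comparing the supports of $Y'$ shows that the shift is by an element of $E$.

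For each basis vector $u$ of a $U_i'$, the operator $\sqrt{-1}\,u$ preserves $B$ and normalizes every $U_j$. It therefore lies in $\mathbf J(\FF)$, and it realizes the shift by $\deg u$. These degrees generate $E$, so the two gradings are isomorphic.
\end{proof}

\begin{remark}
The exception in Corollary~\ref{cor:transfer} for $p=3$ affects the classification itself. Consider the $\ZZ$-gradings on $\osp(4|2)$ in which one $U_i$ has degrees $2,0,-2$ and the other two are trivially graded. The choices $i=1$ and $i=3$ come from non-isomorphic gradings on $M^*(4,2,\bar0)$, but they are isomorphic when $p=3$.
\end{remark}

\subsection{Outer gradings}

The image of $G^D$ in $\Sigma$ is both constant and diagonalizable. Hence, for an outer grading, it is cyclic of order $2$ or $3$. After conjugation, an image of order $2$ is generated by $(12)$. Fixing an isomorphism of the image with $\mu_2$ or $\mu_3$, we view the map $G^D\to\Sigma$ as an element $k\in G$ of order $2$ or $3$. We call $k$ the \emph{type} of the grading. A grading on $M^*(4,2,\bar0)$ is called outer of type $k$ if the induced grading on $\osp(4|2)$ is.

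We recall from \cite[\S5.1]{HK} that the gradings on $M^*(4,2,\bar0)$ are the $M^*(T,\beta,\kappa_{\bar0},\kappa_{\bar1},g_0)$ defined there. The only isomorphisms among them fix $(T,\beta)$ and replace $(\kappa_{\bar0},\kappa_{\bar1},g_0)$ by $(g\cdot\kappa_{\bar0},g\cdot\kappa_{\bar1},g^{-2}g_0)$ for some $g\in G$. Gradings whose type has order $2$ will be reduced to this list.

Now let $\sigma=(1,\zeta,\zeta^2)$. Choose a generator $\pi$ of $\Sigma$ and a cube root of unity $c$ with $\pi\sigma=c^2\sigma$. Then $\tau=c\pi$ has order $3$ and $\bAut(L)=\mathbf J\rtimes\langle\tau\rangle$. For $g\in G$ and $k\in G$ of order $3$, define a grading $\Gamma(g,k)$ as follows. Give $V$ the degrees $g,g^{-1}$, take the induced grading on $Y=V^{\otimes3}$, and multiply the degrees in the $\zeta^j$-eigenspace of $\tau$ by $k^j$.

\begin{thm}\label{thm:outer}
The outer $G$-gradings are classified as follows.
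\begin{enumerate}
\item For $L=\osp(4|2)$, including the case $p=3$, their isomorphism classes correspond bijectively to those of outer $G$-gradings on $M^*(4,2,\bar0)$.
\item For $L=\psl(2|2)$ and $k\in G$ of order $2$, let $\tilde G=G\cup tG$ be the abelian group obtained by adjoining an element $t$ with $t^2=k$. Shift the degrees in $Y$ by $t$. This gives a bijection between the isomorphism classes of $G$-gradings of type $k$ on $L$ and those of $\tilde G$-gradings of type $k$ on $M^*(4,2,\bar0)$ for which $Y$ has support in $tG$.
\item For $\sigma=(1,\zeta,\zeta^2)$, every outer grading is isomorphic to some $\Gamma(g,k)$. Moreover, $\Gamma(g,k)\cong\Gamma(g',k')$ if and only if $k'=k$ and $g'\in g^{\pm1}\langle k\rangle$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $p\ne3$, use Corollary~\ref{cor:two}. For $p=3$, a constant group of order $3$ is not diagonalizable, so the image in $\Sigma=S_3$ may be taken to be $\langle(12)\rangle$. This subgroup is its own normalizer, and its preimage is $\bAut(M^*(4,2,\bar0))$.

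(2) With $\pi=(12)$, the two automorphism groups are the subgroups $\mathbf J\langle\sqrt{-1}\,\pi\rangle$ and $\mathbf J\langle\pi\rangle$ of $\GL(Y)$. Since $t^2=k$, multiplication by the scalar character $t$ of $\tilde G^D$ is a bijection between the homomorphisms of type $k$ into the first group and those into the second. It respects conjugacy, because the two groups have the same image in $\PGL(Y)$. The $G$-gradings are the $\tilde G$-gradings for which $Y$ has support in $G$.

(3) Represent points of $\mathbf J$ by triples in $\SL(V)^3$. The diagonal copy of $\SL(V)$ embeds in $\mathbf J$, commutes with $\tau$, and is the full preimage of the diagonal of $\PGL(V)^3$. Let $\rho\colon G^D\to\bAut(L)$ have type $k$, and let $\mathbf D_0$ be the kernel of $G^D\to\Sigma$. Choose $z\in G^D(\FF)$ mapping to $\pi$. After conjugation, $\rho(z)=(x,1,1)\tau$.

Since $\rho(\mathbf D_0)$ commutes with $\rho(z)$, its image in $\PGL(V)^3$ lies in the diagonal. So $\rho(\mathbf D_0)$ is a diagonalizable subgroup of the diagonal $\SL(V)$, and hence lies in a maximal torus $\mathbf T_1$ of it. This torus contains $\rho(z^3)=(x,x,x)$.

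Conjugation by $\mathbf T_1^3$ fixes $\rho(\mathbf D_0)$ pointwise and can replace $(x,1,1)$ by any triple in $\mathbf T_1^3$ with product $x$. In particular, it can replace it by $(y,y,y)$, for any $y\in\mathbf T_1(\FF)$ with $y^3=x$. Then $\rho$ maps into $\mathbf T_1\times\langle\tau\rangle$, so the grading is some $\Gamma(g,k)$. The three choices of $y$ give $g$, $gk$, $gk^2$, and the Weyl group of $\SL(V)$ inverts $g$.

Conversely, $k$ is an invariant because $\Sigma$ is abelian. Modulo $\langle k\rangle$, the degrees in $Y$ are $g^{\pm1}$, three times each, and $g^{\pm3}$, once each. So $g^{\pm1}\langle k\rangle$ are the degrees of multiplicity at least $3$, and they are invariants too.
\end{proof}

\section{Gradings on Lie Superalgebras of Cartan Type}\label{sec:cartan}

\subsection{Definitions}

Now let $V$ have basis $\xi_1,\dots,\xi_n$, and let $\Lambda=\bigoplus_k\Lambda^k$ be its Grassmann algebra. Denote its maximal ideal by $\mm$, its monomials by $\xi_I$, and the top monomial by $\omega=\xi_1\cdots\xi_n$. Let $\epsilon(f)$ and $\mu_0(f)$ be the coefficients of $1$ and $\omega$ in $f\in\Lambda$. We consider the following Lie superalgebras $L$.
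\begin{itemize}
\item $W(n)=\Der\Lambda$, for $n\ge3$.
\item $S(n)=\{x\in W(n)\mid\mu\circ x=0\}$ with $\mu=\mu_0$, for $n\ge4$.
\item $\tilde S(n)=\{x\in W(n)\mid\mu\circ x=0\}$ with $\mu=\mu_0+\epsilon$, for even $n\ge4$.
\item $H(n)=\{\{f,\cdot\}\mid f\in\{\Lambda,\Lambda\}\}$, for $n\ge5$. Here $\{\,,\}$ is the Poisson bracket extending a nondegenerate symmetric form $b$ on $V$, and $\{\Lambda,\Lambda\}=\bigoplus_{k<n}\Lambda^k$.
\end{itemize}
The simple members of these series for smaller $n$ are classical \cite{Kac}.

Let $L_{(k)}$ consist of the elements $\sum f_i\partial_i\in L$ with all $f_i\in\mm^{k+1}$. Then $L$ contains odd elements $y_i$ with leading terms $\partial_i$, namely $y_i=(1-\omega)\partial_i$ for $\tilde S(n)$ and $y_i=\partial_i$ otherwise. We have $\tilde S(n)_{(0)}=S(n)_{(0)}$. The quotient $L_{(0)}/L_{(1)}$ is $\mathfrak{gl}(V)$, $\Sl(V)$ or $\so(V)$, and it acts faithfully and irreducibly on $L/L_{(0)}\cong V^*$. The restrictions on $n$ ensure that $L_{(2)}\ne L_{(3)}$.

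\subsection{Passing to the Grassmann algebra}

\begin{lemma}\label{lem:filt}
The subalgebra $L_{(0)}$ is stable under the group scheme $\bAut(L)$.
\end{lemma}

\begin{proof}
Put $N=L\od\cap L_{(0)}$, so that $L_{(0)}=L\ev\oplus N$, and put $\mathfrak k=L\ev\cap L_{(2)}$.

\emph{Step 1: every automorphism of $L$ preserves $N$.} The ideal $\mathfrak k$ of $L\ev$ is the kernel of the irreducible module $L\od/N$, and its elements are $\ad$-nilpotent on $L$. By Engel's theorem, every ideal of $L\ev$ with the latter property annihilates $L\od/N$. So $\mathfrak k$ is the largest such ideal, and it is preserved by automorphisms.

Consider the $L\ev$-submodule
\[
N'=\{x\in L\od\mid[x,[L\od,\mathfrak k]]\subseteq\mathfrak k\}.
\]
It contains $N$. It is proper because, for $z\in\mathfrak k\setminus L_{(3)}$, some $[y_i,[y_j,z]]$ lies outside $L_{(1)}$. Hence $N'=N$, and $N'$ is visibly preserved by automorphisms.

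\emph{Step 2: $\Hom_{L\ev}(N,L\od/N)=0$.} The monomial $\xi_I\partial_k$ has weight $e_I-e_k$, where $e_I=\sum_{i\in I}e_i$, and the weights of $L\od/N$ are the $-e_j$. For $W(n)$, the coordinates $0,\pm1$ are distinct in $\FF$. So the diagonal matrices have no weight $-e_j$ in $N$.

For $S(n)$ and $\tilde S(n)$, use the traceless diagonal matrices. On them, $e_I-e_k$ agrees with $-e_j$ only if all coordinates of $e_I-e_k+e_j$ have a common value $c\in\FF$. A coordinate other than $j,k$ gives $c\in\{0,1\}$. If $k\ne j$, then the $j$-th coordinate gives $c\ne0$ and the $k$-th gives $c\ne1$. So $k=j$, and the monomial is $\partial_j$ or $\omega\partial_j$. Since $\omega\partial_j\notin S(n)$, the weight $-e_j$ again does not occur in $N$.

For $H(n)$, take the $\xi_i$ orthonormal and identify $N$ with the span of the $\xi_I$ with $|I|$ odd and $3\le|I|<n$. Let $f\colon N\to L\od/N\cong V$ be a homomorphism; it kills $[\mathfrak k,N]$. If $|I|\ge5$, choose $j\notin I$ and write $I=I'\sqcup I''$ with $|I'|=3$. Then $\xi_I=\pm\{\xi_{I'}\xi_j,\xi_{I''}\xi_j\}\in[\mathfrak k,N]$, so $f(\xi_I)=0$.

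If $|I|=3$, then $\xi_I$ is annihilated by $\xi_k\xi_l\in\so(V)$ whenever $k,l$ are both in $I$ or both outside $I$. Hence so is $f(\xi_I)$, and its $k$-th and $l$-th coordinates vanish. As $n\ge5$, every index occurs in such a pair, so $f(\xi_I)=0$.

\emph{Step 3.} The group scheme $\bAut(L)$ acts on the closed subscheme of the Grassmannian that parametrizes the $L\ev$-submodules of $L\od$ of codimension $n$. The tangent space at $N$ is $\Hom_{L\ev}(N,L\od/N)=0$. So $N$ is an open subscheme isomorphic to $\operatorname{Spec}\FF$. By Step~1, the orbit map of $N$ sends all closed points of $\bAut(L)$ to $N$. It therefore factors through this open subscheme.
\end{proof}

\begin{prop}\label{prop:coind}
Every $G$-grading on $L$ is the restriction of the grading on $W(n)$ induced by a $G$-grading on the superalgebra $\Lambda$.
\end{prop}

\begin{proof}
Let $\mathcal U$ be the universal enveloping algebra of $L$, and put $\mathcal M=\mathcal U/L_{(0)}\mathcal U$. By Lemma~\ref{lem:filt}, $\mathcal M$ is $G$-graded. Since $L_{(0)}\Lambda\subseteq\mm$, there is a linear map
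\[
\iota\colon\Lambda\to\mathcal M^*,\qquad\iota(f)(u)=\epsilon(u\cdot f).
\]
The space $\mathcal M$ is spanned by the $2^n$ monomials $y_I$. If $\xi_I$ occurs in the part of lowest order of $f$, then $\epsilon(y_I\cdot f)\ne0$. So $\iota$ is injective, and hence bijective.

Under $\iota$, the product of $\Lambda$ is dual to the coproduct of $\mathcal U$, and the action of $L$ is dual to right multiplication. Both are compatible with degrees. Thus the grading on $\mathcal M^*$ makes $\Lambda$ a graded superalgebra with $L_g\Lambda_h\subseteq\Lambda_{gh}$.
\end{proof}

\subsection{Homogeneous coordinates}

Fix a grading on $\Lambda$ for which $L$ is a graded subspace of $W(n)$. The ideal $\mm$ is generated by $\Lambda\od$, so it is graded. Lifting a homogeneous basis of $\mm/\mm^2$, we obtain homogeneous odd elements $\eta_1,\dots,\eta_n$ that generate $\Lambda$ freely. We call any such elements \emph{homogeneous coordinates}.

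\begin{lemma}\label{lem:volume}
For $L=S(n)$ or $\tilde S(n)$, there are homogeneous coordinates such that $\mu(\eta_I)=\mu(\xi_I)$ for all $I$. For $\tilde S(n)$, the product of their degrees is $e$.
\end{lemma}

\begin{proof}
The graded subspace $L\Lambda$ lies in $\ker\mu$. It contains all $y_i(\xi_I)$, which span a hyperplane. So $L\Lambda=\ker\mu$, and $\mu$ is homogeneous.

For any homogeneous coordinates, $\eta_1\cdots\eta_n$ is a nonzero multiple of $\omega$. Rescaling $\eta_1$, we may assume that it equals $\omega$. Suppose that $\mu(\eta_I)\ne0$ for a nonempty proper subset $I$, and take such an $I$ of the largest size. Since $\mu$ is homogeneous, also with respect to parity, the complementary monomial $\eta_{I^c}$ is even of degree $e$.

Choose $i\in I$ and replace $\eta_i$ by $\eta_i(1+c\,\eta_{I^c})$, with $c\in\FF$. This changes $\eta_J$ only for nonempty $J\subseteq I$, and it adds $\pm c\,\omega$ to $\eta_I$. A suitable $c$ makes $\mu(\eta_I)=0$. Repeating this, we remove all such $I$, in order of decreasing size. For $\tilde S(n)$, we have $\mu(1)=\mu(\omega)=1$, so $\deg\omega=e$.
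\end{proof}

The next lemma is a graded form of Darboux's theorem. Its proof uses no exponentials, so it is valid for all $p\ne2$.

\begin{lemma}\label{lem:darboux}
For $L=H(n)$, the Poisson bracket is homogeneous of some degree $g_0$, and there are homogeneous coordinates with $\{\eta_i,\eta_j\}\in\FF$ for all $i,j$.
\end{lemma}

\begin{proof}
Consider the $L$-invariant even bilinear maps $\Lambda\times\Lambda\to\Lambda$ that are superderivations in each argument. They form a graded space, and each is determined by its values on $V\times V$. These values are constants, by invariance under the $\partial_i$. They are given by a multiple of $b$, by invariance under $\so(V)$. So the space is spanned by the Poisson bracket, which is therefore homogeneous.

Take homogeneous coordinates and let $\Lambda_k'$ be the span of the $\eta_I$ with $|I|=k$. Suppose that, for some even $k\ge2$,
\[
\{\eta_i,\eta_j\}\equiv b_{ij}+c_{ij}\pmod{\mm^{k+1}},\qquad b_{ij}\in\FF,\quad c_{ij}\in\Lambda'_k.
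\]
This always holds for $k=2$, and the matrix $(b_{ij})$ is invertible. Adjoin even central indeterminates $z_i$ of degree $(\deg\eta_i)^{-1}$, and put
\[
\eta=\sum_iz_i\eta_i,\qquad c=\sum_{i,j}z_iz_jc_{ij},\qquad d=\sum_{i,j}z_ib_{ij}\frac{\partial}{\partial\eta_j}.
\]
Then $\eta$ has degree $e$, while $c$ and $d$ have degree $g_0$.

We have $\{\eta,\{\eta,\eta\}\}=0$, even for $p=3$. Indeed, for orthonormal $\xi_i$ this element is $\pm2\sum_{i,j}(\partial_i\eta)(\partial_j\eta)\,\partial_i\partial_j\eta$, in which the first two factors commute and $\partial_i\partial_j=-\partial_j\partial_i$. Taking the term of lowest order gives $dc=0$.

Now $(\Lambda[z_1,\dots,z_n],d)$ is the Koszul complex of $n$ independent linear forms, so it is exact in positive exterior degree. Hence $c=2du$ for some $u=\sum z_iu_i$ with $u_i\in\Lambda'_{k+1}$, and $u$ can be chosen of degree $e$. The elements $\eta_i-u_i$ are then homogeneous coordinates, and
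\[
\{\eta-u,\eta-u\}\equiv\sum_{i,j}z_iz_jb_{ij}+c-2du=\sum_{i,j}z_iz_jb_{ij}\pmod{\mm^{k+1}}.
\]
As $p\ne2$, the new coordinates satisfy our assumption with $k+2$ in place of $k$. The process ends because $\mm$ is nilpotent.
\end{proof}

\subsection{Classification}

A grading on $V$ with multiset $\kappa$ induces gradings on $\Lambda$, $W(n)$ and $S(n)$. If $\prod_gg^{\kappa(g)}=e$, it also induces one on $\tilde S(n)$. We denote these gradings by $\Gamma(\kappa)$. If $b$ is homogeneous of degree $g_0$, we obtain a grading $\Gamma(\kappa,g_0)$ on $H(n)$.

\begin{thm}\label{thm:cartan}
Every $G$-grading on $L$ is isomorphic to exactly one of the following, where $\kappa$ runs over the multisets in $G$ with $|\kappa|=n$:
\begin{enumerate}
\item $\Gamma(\kappa)$, if $L=W(n)$ or $S(n)$;
\item $\Gamma(\kappa)$ with $\prod_gg^{\kappa(g)}=e$, if $L=\tilde S(n)$;
\item $\Gamma(\kappa,g_0)$ with $g_0\in G$ and $\kappa(g)=\kappa(g_0^{-1}g^{-1})$ for all $g$, if $L=H(n)$.
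\end{enumerate}
\end{thm}

\begin{proof}
The isomorphism class of each of these gradings depends only on its parameters. Indeed, two gradings on $V$ with the same parameters are conjugate under $\SL(V)$ in cases (1) and (2), and under $\mathrm O(V)$ in case (3), by Lemma~\ref{lem:quad}.

By Proposition~\ref{prop:coind}, any grading on $L$ comes from a grading on $\Lambda$. Choose homogeneous coordinates $\eta_i$, using Lemma~\ref{lem:volume} or~\ref{lem:darboux} when $L\ne W(n)$. In cases (1) and (2), consider the automorphism of $\Lambda$ with $\xi_i\mapsto\eta_i$. In case (3), consider the automorphism extending an isometry from $V$ onto the span of the $\eta_i$. It preserves $\mu$ or the Poisson bracket, as appropriate, so it normalizes $L$. It carries one of the listed gradings to the given one.

Finally, an isomorphism between two listed gradings preserves $L_{(0)}$, by Lemma~\ref{lem:filt}. It thus induces an isomorphism of the graded spaces $L/L_{(0)}\cong V^*$, so $\kappa$ is an invariant. For $H(n)$, this induced map normalizes $\so(V)$, the image of $L_{(0)}$. Hence it preserves $b$ up to a scalar, and $g_0$ is an invariant as well.
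\end{proof}

\begin{thebibliography}{BHSK}

\bibitem[AKY]{AKY} S.~Argenti, M.~Kochetov and F.~Yasumura, \emph{Group gradings on exceptional simple Lie superalgebras}, arXiv:2408.06700.

\bibitem[BHSK]{BHSK} Y.~Bahturin, H.~S.~Dos Santos, C.~De Naday Hornhardt and M.~Kochetov, \emph{Group gradings on the Lie and Jordan superalgebras $Q(n)$}, arXiv:1509.05275.

\bibitem[BK10]{BK10} Y.~Bahturin and M.~Kochetov, \emph{Classification of group gradings on simple Lie algebras of types $A$, $B$, $C$ and $D$}, J. Algebra \textbf{324} (2010); arXiv:0908.0906.

\bibitem[BK11]{BK11} Y.~Bahturin and M.~Kochetov, \emph{Group gradings on restricted Cartan-type Lie algebras}, Pacific J. Math. \textbf{253} (2011); arXiv:1001.0191.

\bibitem[Bl]{Bl} R.~J.~Blattner, \emph{Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. \textbf{144} (1969), 457--474.

\bibitem[BGLL]{BGLL} S.~Bouarroudj, P.~Grozman, A.~Lebedev and D.~Leites, \emph{Derivations and central extensions of symmetric modular Lie algebras and superalgebras}, SIGMA \textbf{19} (2023), 032.

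\bibitem[DEM]{DEM} C.~Draper, A.~Elduque and C.~Mart\'in Gonz\'alez, \emph{Fine gradings on exceptional simple Lie superalgebras}, arXiv:1101.5470.

\bibitem[EK]{EK} A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras}, Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.

\bibitem[GP04]{GP04} D.~Grantcharov and A.~Pianzola, \emph{Automorphisms and twisted loop algebras of finite dimensional simple Lie superalgebras}, arXiv:math/0407154.

\bibitem[GP06]{GP06} D.~Grantcharov and A.~Pianzola, \emph{Automorphisms of toroidal Lie superalgebras}, arXiv:math/0602247.

\bibitem[HK]{HK} C.~De Naday Hornhardt and M.~Kochetov, \emph{Group gradings on classical Lie superalgebras}, Rev. Mat. Iberoam. \textbf{42} (2026), 1827--1890; section numbers refer to arXiv:2506.23037.

\bibitem[HSK]{HSK} H.~S.~Dos Santos, C.~De Naday Hornhardt and M.~Kochetov, \emph{Group gradings on the superalgebras $M(m,n)$, $A(m,n)$ and $P(n)$}, arXiv:1707.03932.

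\bibitem[Kac]{Kac} V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.

\bibitem[KY]{KY} M.~Kochetov and V.~Yadav, \emph{Gradings by cyclic groups on classical simple Lie algebras in prime characteristics}, arXiv:2608.05023.

\bibitem[Mil]{Mil} J.~S.~Milne, \emph{Algebraic groups}, Cambridge Univ. Press, 2017.

\bibitem[Sch]{Sch} M.~Scheunert, \emph{The theory of Lie superalgebras}, Lecture Notes in Math. 716, Springer, 1979.

\bibitem[Ser]{Ser} V.~V.~Serganova, \emph{Automorphisms of simple Lie superalgebras}, Math. USSR-Izv. \textbf{24} (1985), 539--551.

\end{thebibliography}
\end{document}
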